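\documentclass[11pt,a4paper]{article}
\usepackage[DIV=11]{typearea}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}%
\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{On the Mui\'c conjecture: a proof by descent from the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a symplectic--even orthogonal dual pair over a $p$-adic field. Mui\'c conjectured, and Hanzer proved, that every non-zero big theta lift of a discrete series representation is irreducible. We give a short proof which needs no classification of representations and no Langlands or Arthur parameters. High in the Witt tower, every constituent of the lift has maximal rank in the sense of Howe, and there is room for only one such constituent. A Jacquet module then carries irreducibility down the tower. The argument also gives an irreducibility criterion for representations which need not be tempered.\blfootnote{MSC2020: Primary 22E50, Secondary 11F27. Keywords: theta correspondence, big theta lift, discrete series, rank of a representation.}
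\end{abstract}

\section{Introduction}

This paper concerns the irreducibility of big theta lifts. We begin with the setting.

Fix a non-archimedean local field $F$ of characteristic zero and a sign $\epsilon=\pm1$. Let $W$ and $V$ be $F$-spaces of even dimensions $n$ and $m$, with non-degenerate bilinear forms which are $(-\epsilon)$-symmetric and $\epsilon$-symmetric respectively. One of the isometry groups $G=G(W)$ and $H=H(V)$ is symplectic and the other is orthogonal, and either may play either role. An additive character $\psi$ and the usual splitting determine a Weil representation $\omega$ of $G\times H$. The big theta lift of an irreducible smooth representation $\pi$ of $G$ is the space of coinvariants
\[
\Theta(\pi)=(\omega\otimes\pi^\vee)_G .
\]
It is a representation of $H$ of finite length (\cite{Ku}, \cite[Ch.~3]{MVW}). By Howe duality \cite{GT}, its maximal semisimple quotient, the small theta lift, is zero or irreducible. The relative size of the two groups is measured by the odd integer $l=n-m+\epsilon$, which is negative when $H$ is the larger group.

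\bigskip

The big lift can be reducible. It is irreducible or zero when $\pi$ is supercuspidal \cite{Ku}, and Mui\'c \cite{Mu} proved the same for a discrete series whose small lift is tempered. In the archimedean case, Loke and Ma \cite{LM} treated unitary representations in the stable range. Chen and Zou \cite{CZ} obtained a $p$-adic analogue. Using Ext-vanishing and derivatives, they proved irreducibility when $l\neq-3$ and the cuspidal support of $\pi$ avoids two characters depending on $l$. A discrete series need not satisfy this condition. The general case was the subject of the following conjecture of Mui\'c (see \cite[Conjecture 1.1]{H1}).

\begin{conj}\label{conj}
If $\pi$ is a discrete series representation of $G$, then $\Theta(\pi)$ is zero or irreducible.
\end{conj}

Hanzer proved it in \cite{H1}. Her proof starts from Mui\'c's results and proceeds by induction on $n$. Its main part excludes tempered constituents of $\Theta(\pi)$ case by case, using the M\oe glin--Tadi\'c classification, the explicit theta correspondence and the Adams conjecture. She also determined the big lifts of all tempered representations \cite{H1,H2}.

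\bigskip

We prove Conjecture \ref{conj} for all $l$, keeping $G$ and $\pi$ fixed throughout. For $l<0$ there are two steps.

The first step is a descent. Let $\Theta_{l-2}(\pi)$ be the lift that follows $\Theta_l(\pi)$ in the Witt tower. By Kudla's filtration, $\Theta_l(\pi)$ is a highest derivative of $\Theta_{l-2}(\pi)$, so it is irreducible or zero if $\Theta_{l-2}(\pi)$ is. We may therefore take $V$ as large as we please.

The second step treats large $V$. A representation of $H$ of rank less than $n$ has a Jacquet module exponent more negative than any exponent of $\Theta(\pi)$. Hence every constituent of $\Theta(\pi)$ has a non-zero twisted Jacquet module of rank $n$. That twisted Jacquet module of $\Theta(\pi)$ is irreducible, so there is only one constituent.

For $l>0$ the result is due to Mui\'c, and we include the few lines of proof. This is the only place where Howe duality is used. No result of \cite{H1}, \cite{Mu} or \cite{CZ} is used. We also recover the irreducibility of the lifts of tempered representations for $l<0$. We do not treat tempered representations outside the discrete series for $l>0$.

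\bigskip

Several ingredients come from earlier work. The relation between consecutive lifts is a form of \cite[Theorem 4.1]{Mu}, which is used in \cite{H1} to climb the tower. The irreducibility of highest derivatives is a lemma of Jantzen \cite[Lemma 3.1.3]{Ja} (see also \cite{AM}), and we reprove the case we need. Descent from high in the tower has been used for small theta lifts in the study of the Adams conjecture (\cite{Moe}, \cite{BH}). The notion of rank, its analysis by Heisenberg groups and the twisted Jacquet module of a stable range lift go back to Howe \cite{Ho} and Li \cite{Li1,Li2}; see also \cite[Ch.~4]{MVW}, and \cite{GH} for finite fields. Irreducibility for very large $V$ also follows from \cite{CZ}. What we add is the observation that the conjecture reduces to that case, and a direct proof of that case by comparing rank with exponents.

\section{Preliminaries}

We fix notation and state the standard facts which the proof uses. Representations are smooth and complex, $\nu=|\cdot|$, and $\cS(\cdot)$ denotes locally constant functions of compact support. We let $V$ vary in a fixed Witt tower and write $\Theta_l(\pi)$ for the lift to the member of dimension $n+\epsilon-l$. Adding a hyperbolic plane to $V$ replaces $l$ by $l-2$. We write $\chi_W$ for the quadratic character attached to $W$, which is trivial if $W$ is symplectic.

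\begin{enumerate}
\item\label{it:exp} \emph{Exponents.} Let $X\subset V$ be totally isotropic of dimension $k$, and write $V=X\oplus V'\oplus X^*$. By Witt's theorem all such $X$ are conjugate under $H$. The stabilizer of $X$ is $(\GL(X)\times H(V'))\ltimes N(X)$. Let $t_X(a)$ be the element of $\GL(X)$ acting on $X$ by $a\in F^\times$. For $k=1$ the modulus character takes the value $|a|^{m-1-\epsilon}$ at $t_X(a)$.

Let $\sigma$ be a representation of $H$ of finite length, with normalized Jacquet module $R_k(\sigma)$ along $N(X)$. Then $R_k(\sigma)=\bigoplus_{s\in\mathbb R}R_k(\sigma)_s$, where the generalized eigenvalues of $t_X(a)$ on $R_k(\sigma)_s$ have absolute value $|a|^s$. Each functor $R_k(\cdot)_s$ is exact. We call $s$ a \emph{$k$-exponent} of $\sigma$ if $R_k(\sigma)_s\ne0$. By convention the only $0$-exponent is $0$. The same terms apply to $G$.

\item\label{it:cass} \emph{Casselman's criterion} \cite[III.1.1, III.2.2]{Wa}. A representation of finite length has square-integrable matrix coefficients if and only if all its $k$-exponents, for $k\ge1$, are positive. It is tempered if and only if they are all non-negative. A discrete series is an irreducible representation with square-integrable coefficients. Both properties pass to the contragredient.

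\item\label{it:geom} \emph{The geometric lemma} (\cite{BZ2}; \cite{Ban} for orthogonal groups). Let $k=1$, let $\mu$ be a character of $F^\times$ and let $\sigma'$ be an irreducible representation of $H(V')$. Write $\mu\rtimes\sigma'$ for the normalized induced representation of $H$. The composition factors of $R_1(\mu\rtimes\sigma')$ are $\mu\otimes\sigma'$, $\mu^{-1}\otimes\sigma'$, and factors on which $F^\times$ acts by a character occurring in $R_1(\sigma')$.

\item\label{it:tw} \emph{Twisted Jacquet modules} \cite[\S2]{BZ1}. Let $Z(X)$ be the subgroup of $H$ which fixes $X^\perp$ pointwise. It is central in $N(X)$, and $N(X)/Z(X)\cong V'\otimes X$. It is isomorphic to the space of $(-\epsilon)$-symmetric tensors in $X\otimes X$. Its characters $\psi_\beta$ are therefore indexed by the $(-\epsilon)$-symmetric bilinear forms $\beta$ on $X$. Let $\sigma_\beta$ be the largest quotient of $\sigma$ on which $Z(X)$ acts by $\psi_\beta$. The functor $\sigma\mapsto\sigma_\beta$ is exact, and every element of $H$ which preserves $X$ and $\beta$ acts on $\sigma_\beta$. A representation $U$ of $Z(X)$ with $U_\beta=0$ for all $\beta\neq0$ has trivial action.

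\item\label{it:mixed} \emph{The mixed model} (\cite[Ch.~2]{MVW}, \cite[Ch.~II]{Kn}). Let $W'$ be a non-degenerate $(-\epsilon)$-symmetric space of any dimension $r$. Let $S_{V,W'}$ be the irreducible representation of the Heisenberg group of $V\otimes W'$ with central character $\psi$. A \emph{Weil operator} for $h\in H$ is a unitary operator on $S_{V,W'}$ which implements the action of $h$ on the Heisenberg group. It is unique up to a scalar of absolute value one.

We can realize $S_{V,W'}$ as the space $\cS(\Hom(X,W'),S_{V',W'})$ of vector-valued functions $\varphi$. For $x\in\Hom(X,W')$, let $\beta_x$ be the pull-back to $X$ of the form on $W'$. Then the following hold.
\begin{enumerate}
\item[(a)] The subgroup $X\otimes W'$ of the Heisenberg group acts by multiplication by the characters of $\Hom(X,W')$. Its coinvariants are $S_{V',W'}$, via $\varphi\mapsto\varphi(0)$.
\item[(b)] An element $u\in N(X)$ has the Weil operator $(u\varphi)(x)=p_x(u)\varphi(x)$. Here $p_x$ is an $H(V')$-equivariant homomorphism from $N(X)$ to the Heisenberg group of $V'\otimes W'$, which induces $1\otimes x$ modulo $Z(X)$. For $z\in Z(X)$ this operator is multiplication by $\psi_{\beta_x}(z)$.
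\item[(c)] An element $b\in\GL(X)$ has the Weil operator $(b\varphi)(x)=|\det b|^{r/2}\varphi(xb)$.
\item[(d)] If $W'=W$, then (b) and (c) give the action in $\omega$, with the extra factor $\chi_W(\det b)$ in (c). An element $g\in G$ acts by $(g\varphi)(x)=\omega'(g)\varphi(g^{-1}x)$, where $\omega'$ is the Weil representation of $G\times H(V')$.
\end{enumerate}

\item\label{it:svn} \emph{The Stone--von Neumann theorem} \cite[Ch.~2, I.2 and I.8]{MVW}. Let $\beta$ be a non-degenerate form on $X$ and put $W_\beta=(X,\beta)$. The group $N(X)$ acts irreducibly on $S=S_{V',W_\beta}$ through $p_{\id}$. Every representation of $N(X)$ on which $Z(X)$ acts by $\psi_\beta$ has the form $S\otimes\tau$ for a vector space $\tau$. Its subrepresentations are the spaces $S\otimes\tau'$ with $\tau'\subset\tau$, and its endomorphisms are the operators $1\otimes A$.
\end{enumerate}

We also need a standard consequence of Kudla's filtration.

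\begin{lem}\label{kudla}
Let $\pi$ be an irreducible representation of $G$.
\begin{itemize}
\item[(i)] Every $k$-exponent of $\Theta_l(\pi)$ has the form $\frac{(k-i)(l+k-i)}{2}+s$, where $0\le i\le k$ and $s$ is an $i$-exponent of $\pi^\vee$. In particular, a $1$-exponent of $\Theta_l(\pi)$ is either $\frac{l+1}{2}$ or a $1$-exponent of $\pi^\vee$.
\item[(ii)] If $V$ is isotropic and $\lambda=\frac{l+1}{2}$ is not a $1$-exponent of $\pi^\vee$, then
\[
R_1(\Theta_l(\pi))_\lambda\cong\chi_W\nu^{\lambda}\otimes\Theta_{l+2}(\pi).
\]
\end{itemize}
\end{lem}

\begin{proof}
By \cite[Theorem 2.8]{Ku} (see \cite[Theorem 5.1]{AG} for this normalization), $R_k(\omega)$ has a filtration with successive quotients $J^0,\dots,J^k$, listed from the top, where
\[
J^i=\Ind\bigl(\chi_W|\det|^{(l+k-i)/2}\otimes\cS(\GL_i)\otimes\omega_i\bigr).
\]
The induction is normalized, from a parabolic subgroup of $G\times\GL_k\times H(V')$ with Levi factor
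\[
(\GL_i\times G(W_i))\times(\GL_{k-i}\times\GL_i)\times H(V'),\qquad \dim W_i=n-2i.
\]
The character is a character of $\GL_{k-i}$, and $\omega_i$ is the Weil representation of $G(W_i)\times H(V')$. The two copies of $\GL_i$ act on $\cS(\GL_i)$ by $f(x)\mapsto f(g^{-1}xh)$, up to unitary characters. We put $J^i=0$ if $i$ exceeds the Witt index of $W$.

The functor $(\,\cdot\otimes\pi^\vee)_G$ is right exact and commutes with $R_k$. So $R_k(\Theta_l(\pi))$ is filtered by quotients of the spaces $(J^i\otimes\pi^\vee)_G$, and the top piece is all of $(J^0\otimes\pi^\vee)_G$.

For any representation $\xi$ of $\GL_i$, the map $f\otimes v\mapsto\int f(x)\xi(x^{-1})v\,dx$ identifies the coinvariants of $\cS(\GL_i)\otimes\xi$ under the first copy of $\GL_i$ with $\xi$, as a representation of the second copy. Together with Frobenius reciprocity, this shows that $(J^i\otimes\pi^\vee)_G$ is induced from
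\[
\chi_W|\det|^{(l+k-i)/2}\otimes\bigl(\omega_i\otimes R_i(\pi^\vee)\bigr)_{G(W_i)},
\]
where $\GL_i$ acts through $R_i(\pi^\vee)$ up to a unitary character. The action of the center of $\GL_k$ gives (i). In (ii), the piece $J^1$ contributes nothing to the exponent $\lambda$, and $(J^0\otimes\pi^\vee)_G=\chi_W\nu^\lambda\otimes\Theta_{l+2}(\pi)$.
\end{proof}

\section{The main result}

Let $\pi$ be an irreducible representation of $G$.

\begin{thm}\label{main}
In any Witt tower, $\Theta_l(\pi)$ is zero or irreducible in each of the following cases:
\begin{itemize}
\item[(i)] $l<0$, and every $1$-exponent of $\pi^\vee$ is greater than $\frac{l-1}{2}$;
\item[(ii)] $l>0$, and $\pi$ is a discrete series representation.
\end{itemize}
\end{thm}

We divide the proof into three propositions. The first moves irreducibility one step down the tower, the second provides the starting point, and the third is case (ii).

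\begin{prop}\label{descent}
Assume hypothesis \textup{(i)} of Theorem \ref{main}. If $\Theta_{l-2}(\pi)$ is zero or irreducible, then so is $\Theta_l(\pi)$.
\end{prop}

\begin{proof}
Put $\lambda=\frac{l-1}{2}<0$ and $\mu=\chi_W\nu^\lambda$. Lemma \ref{kudla}(ii), applied with $l-2$ in place of $l$, gives
\begin{equation}\label{eq:derivative}
R_1(\Theta_{l-2}(\pi))_\lambda\cong\mu\otimes\Theta_l(\pi).
\end{equation}
Suppose that $\Theta_l(\pi)\ne0$, and let $\sigma'$ be an irreducible quotient of it. By \eqref{eq:derivative} and Frobenius reciprocity there is a non-zero map $\Theta_{l-2}(\pi)\to\mu\rtimes\sigma'$. It is injective, because its source is irreducible.

By Lemma \ref{kudla}(i), all $1$-exponents of $\sigma'$ are greater than $\lambda$. Also $-\lambda\neq\lambda$. The geometric lemma therefore gives $R_1(\mu\rtimes\sigma')_\lambda=\mu\otimes\sigma'$. Applying the exact functor $R_1(\cdot)_\lambda$ to the injection, we see that $\Theta_l(\pi)$ embeds in $\sigma'$. Hence it is irreducible.
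\end{proof}

The starting point rests on a lemma about $H$ alone. It says that small rank forces a very negative exponent.

\begin{lem}\label{rank}
Suppose that the Witt index of $V$ is at least $n$. Let $\sigma\neq0$ be a representation of $H$ of finite length whose $1$-exponents are all at least $\frac{l+1}{2}$. Then $\sigma_\beta\ne0$ for some non-degenerate form $\beta$ on a totally isotropic subspace of dimension $n$.
\end{lem}

\begin{proof}
Let $r\le n$ be maximal such that $\sigma_\beta\neq0$ for a non-degenerate form $\beta$ on some totally isotropic subspace $X$ of dimension $r$. We allow $X=0$. Suppose that $r<n$. We will show that $\sigma$ has the $1$-exponent
\begin{equation}\label{eq:small}
\frac{r-m+\epsilon+1}{2}<\frac{l+1}{2},
\end{equation}
contrary to the hypothesis.

Put $d=1$ if $V$ is symplectic and $d=2$ if $V$ is quadratic. Every non-zero $(-\epsilon)$-symmetric form in dimension $d$ is non-degenerate. If $d=2$, then $r$ and $n$ are both even. So in either case $r+d\le n$, and the Witt index of $V'$ is at least $d$.

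Write $\sigma_\beta=S\otimes\tau$ as in item \ref{it:svn}. The group $H(V')$ acts on this space. If $M$ is a Weil operator for $h\in H(V')$ on $S$, then $(M^{-1}\otimes1)h$ commutes with $N(X)$, so $h$ acts as $M\otimes A$ for some $A$. Let $H_0$ be the set of $h\in H(V')$ which act as $M\otimes1$ for some Weil operator $M$ of $h$. It is a subgroup.

For a totally isotropic subspace $Y\subset V'$ we have
\[
Z(X\oplus Y)=Z(X)\times A_Y\times Z(Y),
\]
where $A_Y\cong Y\otimes X$ lies in $N(X)$ and $p_{\id}(A_Y)=Y\otimes W_\beta$. Let $U_Y$ be the space of $A_Y$-coinvariants of $\sigma_\beta$. Apply item \ref{it:mixed}(a) to the subspace $Y$ of $V'$, with $W'=W_\beta$. It shows that $U_Y=S_Y\otimes\tau\ne0$, where $S\to S_Y$ is evaluation at $0$. For a form $\gamma$ on $Y$, the character $\psi_{\beta\oplus\gamma}$ is trivial on $A_Y$. Thus
\begin{equation}\label{eq:stages}
\sigma_{\beta\oplus\gamma}=(U_Y)_\gamma .
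\end{equation}

\smallskip
\noindent 1. \emph{If $\dim Y=d$, then $Z(Y)$ acts trivially on $U_Y$ and lies in $H_0$.}

For $\gamma\ne0$, the form $\beta\oplus\gamma$ is non-degenerate of dimension $r+d\le n$. By the maximality of $r$, the space \eqref{eq:stages} is zero. So $Z(Y)$ acts trivially on $U_Y$. By item \ref{it:mixed}(b), each $z\in Z(Y)$ has a Weil operator $M$ which induces the identity on $S_Y$. If $z$ acts on $\sigma_\beta$ as $M\otimes A$, then it acts on $U_Y$ as $1\otimes A$. Hence $A=1$.

\smallskip
\noindent 2. \emph{The group $H_0$ contains $t=t_L(a)$ for some isotropic line $L\subset V'$ and some $a$ with $|a|<1$.}

If $V$ is symplectic, then $Z(L)$ and $Z(L^*)$ generate a copy of $\SL_2(F)$ which contains every $t_L(a)$. If $V$ is quadratic, choose two orthogonal hyperbolic planes $L\oplus L^*$ and $K\oplus K^*$ in $V'$. The opposite root groups $Z(L\oplus K)$ and $Z(L^*\oplus K^*)$ generate a group containing $t_L(c)t_K(c)$ for every $c\in F^\times$. Likewise $Z(L\oplus K^*)$ and $Z(L^*\oplus K)$ generate a group containing $t_L(c)t_K(c^{-1})$. So $t_L(c^2)\in H_0$.

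\smallskip
\noindent 3. \emph{The space $U_L$ is a quotient of the Jacquet module of $\sigma$ along $N(L)$.}

The group $Z(L)$ acts trivially on $U_L$: this is step 1 if $d=1$, and $Z(L)=\{1\}$ if $d=2$. By \eqref{eq:stages}, $U_L=\sigma_{\beta\oplus0}$. The group $N(L)$ acts trivially on $L^\perp/L$, so it preserves $X\oplus L$ and the form $\beta\oplus0$. Hence it acts on $U_L$.

Since $t\in H_0$, item \ref{it:mixed}(c) shows that $t$ acts on $U_L$ by a scalar of absolute value $|a|^{r/2}$. Consequently $u\in N(L)$ acts on $U_L$ in the same way as $t^jut^{-j}$, for every $j$. These elements tend to $1$ as $j\to\infty$. By smoothness, $u$ fixes every vector of $U_L$.

\smallskip
Thus $t$ has an eigenvalue of absolute value $|a|^{r/2}$ on the unnormalized Jacquet module of $\sigma$ along $N(L)$. Dividing by $|a|^{(m-1-\epsilon)/2}$ gives the exponent \eqref{eq:small}.
\end{proof}

\begin{prop}\label{stable}
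Suppose that the Witt index of $V$ is at least $n$, and that every $1$-exponent of $\pi^\vee$ is at least $\frac{l+1}{2}$. Then $\Theta_l(\pi)$ is irreducible.
\end{prop}

\begin{proof}
Fix a totally isotropic subspace $X\subset V$ of dimension $n$, and let $\beta$ be a non-degenerate form on $X$. By item \ref{it:mixed}(b), restriction of functions identifies $\omega_\beta$ with $\cS(O_\beta,S_{V',W})$, where
\[
O_\beta=\{x\in\Hom(X,W):\beta_x=\beta\}.
\]
This is the set of isometries from $(X,\beta)$ onto $W$. If it is empty, then $\Theta_l(\pi)_\beta=0$.

The forms $\beta$ for which $O_\beta$ is non-empty make up one $\GL(X)$-orbit. Fix one of them, $\beta_0$, and fix $x_0\in O_{\beta_0}$. The group $G$ acts simply transitively on $O_{\beta_0}$, so the map
\[
\varphi\otimes v\longmapsto\int_G\omega'(g)^{-1}\varphi(gx_0)\otimes\pi^\vee(g)^{-1}v\,dg
\]
gives an isomorphism
\begin{equation}\label{eq:top}
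\Theta_l(\pi)_{\beta_0}=(\omega_{\beta_0}\otimes\pi^\vee)_G\cong S_{V',W}\otimes\pi^\vee .
\end{equation}
On the right, $N(X)$ acts on the first factor through $p_{x_0}$. Let $G_0\subset\GL(X)$ be the isometry group of $\beta_0$, identified with $G$ by means of $x_0$. By item \ref{it:mixed}(c) and (d), it acts by $\omega'\otimes\pi^\vee$, up to a character. By item \ref{it:svn}, an $N(X)$-stable subspace of \eqref{eq:top} has the form $S_{V',W}\otimes\tau'$. If it is also $G_0$-stable, then $\tau'$ is a subrepresentation of $\pi^\vee$. So \eqref{eq:top} is an irreducible representation of $G_0\ltimes N(X)$.

By exactness, exactly one member $\sigma$ of a composition series of $\Theta_l(\pi)$ has $\sigma_{\beta_0}\ne0$. On the other hand, let $\sigma$ be any member. By Lemma \ref{kudla}(i), its $1$-exponents are at least $\frac{l+1}{2}$. By Lemma \ref{rank} and Witt's theorem, $\sigma_\beta\ne0$ for some non-degenerate $\beta$ on $X$. Then $\Theta_l(\pi)_\beta\ne0$, so $\beta$ is conjugate to $\beta_0$ under $\GL(X)$, and $\sigma_{\beta_0}\ne0$. The composition series therefore has length one.
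\end{proof}

\begin{prop}[Mui\'c \cite{Mu}]\label{positive}
If $l>0$ and $\pi$ is a discrete series representation, then $\Theta_l(\pi)$ is zero or irreducible.
\end{prop}

\begin{proof}
Let $k\geq1$. In the expression $\frac{(k-i)(l+k-i)}{2}+s$ of Lemma \ref{kudla}(i), both terms are non-negative. The first is positive if $i<k$, and the second is positive if $i>0$. By Casselman's criterion, $\Theta_l(\pi)$ has square-integrable matrix coefficients. If $v_1^\vee,\dots,v_q^\vee$ generate its contragredient, then
\[
v\longmapsto\bigl(h\mapsto\langle hv,v_j^\vee\rangle\bigr)_{1\le j\le q}
\]
embeds $\Theta_l(\pi)$ in $L^2(H)^q$. So $\Theta_l(\pi)$ is unitarizable and of finite length, hence semisimple. By Howe duality it is zero or irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Case (ii) is Proposition \ref{positive}. In case (i), choose an odd integer $l'\le l-2$ for which the corresponding member of the tower has Witt index at least $n$. The $1$-exponents of $\pi^\vee$ are greater than $\frac{l-1}{2}\ge\frac{l'+1}{2}$, so $\Theta_{l'}(\pi)$ is irreducible by Proposition \ref{stable}. Hypothesis (i) holds at each of $l'+2,l'+4,\dots,l$. Applying Proposition \ref{descent} at these values in turn completes the proof.
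\end{proof}

\begin{cor}\label{tempered}
If $\pi$ is tempered and $l<0$, then $\Theta_l(\pi)$ is zero or irreducible. If $\pi$ is a discrete series representation, this holds for every $l$. Thus Conjecture \ref{conj} is true.
\end{cor}

\begin{proof}
For tempered $\pi$, the $1$-exponents of $\pi^\vee$ are non-negative. So hypothesis (i) of Theorem \ref{main} holds for every $l<0$. Since $l$ is odd, the only other case is $l>0$, which is (ii).
\end{proof}

The Witt tower was arbitrary, so the corollary covers both the going-down and the going-up tower of \cite[Theorem 3.1]{H1}, as well as \cite[Corollary 3.9]{H1}.

\end{document}
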